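# CARBON NANOTUBES IN CHANNELS OF AlPO$_4$-5 SINGLE CRYSTALS: UNIQUENESS AND ERROR BOUNDS FOR THE X-RAY ANALYSIS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The equatorial diffuse scattering of carbon-filled AlPO$_4$-5 has been fitted by a partial filling of the channels with 4 Å nanotubes, but the uniqueness of this interpretation was left open. We solve the inverse problem for arbitrary carbon contents with exponentially decaying correlations. If the nanotube profile holds exactly on any patch of the plane, the fluctuating carbon density is a superposition of thin cylinders of the fitted diameter, whatever the scale and polynomial background. For mixtures of tubes, the profile determines every diameter and the filling fraction. For inexact data from coaxial contents, and under a positivity condition, three intensities bound the diameter on both sides without knowledge of the correlations. No new measurement is reported.

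## 1. Introduction

Pyrolysis of tripropylamine inside AlPO$_4$-5 (AFI) crystals yields aligned carbon nanotubes of very small diameter[1]. Launois et al.[2] found that such crystals scatter X-rays into a thin, circularly symmetric sheet in the plane l=0. For Q ≤ 0.2 Å$^{-1}$ they reproduced its intensity with a term $f(Q)^2J_0(2\pi QR)^2$ and a constant background. They inferred a partial filling by tubes about 4 Å in diameter, with an upper limit of 5 Å, and noted that they could not establish uniqueness. Electron microscopy supports this diameter[3]. However, optical spectra indicate three types of tube[4], and simulations give defective tubes whose chirality varies along a channel[5]. A single thin cylinder therefore cannot be assumed from the outset. Later X-ray work on filled nanotubes compares data with a chosen set of filling models[6], and uniqueness is not automatic, since different structures can have identical diffuse scattering[7].

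Several general methods are close to ours. The difference Patterson function separates correlations by distance[8]. The periodicity of the lattice factor serves to separate it from a form factor[9,10]. Uniqueness of phase retrieval is known for a single radial object[11], and the factorisation of entire functions is a standard tool for such questions[12]. We use these ideas, together with the method of Chebyshev systems[13]. The added difficulty is that the sheet is a *variance* over an unknown ensemble of channel contents, and not the squared transform of one object. In this article we prove uniqueness in that setting and derive explicit error bounds. To our knowledge, neither has been obtained before.

## 2. Diffuse scattering results

The channel axes form a hexagonal lattice of points **n**, with a = 13.65 Å. Let $\mu_{\mathbf n}$ be the density of carbon nuclei in channel **n**, projected along **c** and referred to the channel axis. It is a random non-negative measure of bounded total mass, and its statistics are invariant under lattice translations. It is confined to a disc r ≤ b, with

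$$b<a/4=3.41\ \text{Å}.$$

This is a weak restriction, since van der Waals contact with the wall occurs near r = 2 Å[2]. We write $\mu[g]=\int g\,d\mu$ and $\delta\mu_{\mathbf n}=\mu_{\mathbf n}-\langle\mu\rangle$. Correlations between channels are unknown but of short range: for some constants M and L,

$$|\langle\delta\mu_{\mathbf n}[g]\,\delta\mu_{\mathbf 0}[h]\rangle|\le Me^{-|\mathbf n|/L}\sup|g|\,\sup|h|\qquad\text{(Eq. 1)}.$$

Put $\mathbf q=2\pi\mathbf Q$ and $F_{\mathbf n}(\mathbf q)=\delta\mu_{\mathbf n}[e^{i\mathbf q\cdot\mathbf r}]$. As in ref. 2, we attribute the sheet to the carbon alone. Its kinematic intensity is

$$I(\mathbf q)=\kappa f^2D(\mathbf q)+B(\mathbf q),\qquad D(\mathbf q)=\sum_{\mathbf n}e^{i\mathbf q\cdot\mathbf n}\langle F_{\mathbf n}(\mathbf q)F_{\mathbf 0}(-\mathbf q)\rangle\qquad\text{(Eq. 2)}.$$

The scale κ > 0 is unknown, and the background B is an unknown polynomial. The carbon form factor f is analytic, non-zero at the origin, and tends to zero at infinity. We denote by $\rho_R$ the uniform ring of radius R and unit mass, which is the projection of a thin cylinder. Its transform is $J_0(qR)$.

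**Result 1 (uniqueness).** *Suppose that, on some open patch of the plane,*

$$I(\mathbf q)=Cf^2J_0(qR)^2+B'(\mathbf q)\qquad\text{(Eq. 3)},$$

*with C > 0, R > 0 and B′ a polynomial. Then B = B′ and R ≤ b, and the following hold with probability one.*

*(a) $\delta\mu_{\mathbf n}=\rho_R*\gamma_{\mathbf n}$, where $\gamma_{\mathbf n}$ is a distribution supported in r ≤ b−R. In particular, $\delta\mu_{\mathbf n}$ vanishes in the core r < 2R−b.*

*(b) If the projected contents are invariant under $\mathbf r\to-\mathbf r$, then $\delta\mu_{\mathbf n}=\xi_{\mathbf n}\rho_R$, and the numbers $\xi_{\mathbf n}$ are uncorrelated.*

*(c) If a channel is empty with positive probability, $\mu_{\mathbf n}$ itself has the form found for $\delta\mu_{\mathbf n}$.*

Under (b) and (c), the only solution is thus an uncorrelated partial filling by thin cylinders of radius R. Filled rods, multiwall tubes, oval tubes and mixtures of diameters are all excluded.

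**Result 2 (mixtures).** *Suppose that each channel is empty or holds one coaxial single-wall tube, with a mass per unit length proportional to its radius. Let radii $R_1,\dots,R_N$ occur with probabilities $p_i>0$, where N ≥ 2 and $p=\sum p_i<1$. Then the intensity on any open patch determines N, all the $R_i$ and all the $p_i$, although κ, B and the correlations are unknown.*

These two results concern exact data. For data with errors, we take axially symmetric contents of arbitrary radial profile and use the three points

$$(\tfrac13,\tfrac13,0),\qquad(\tfrac23,\tfrac23,0),\qquad(\tfrac53,\tfrac23,0).$$

Their moduli are $q_1=4\pi/3a$, $q_2=2q_1$ and $q_3=\sqrt{13}\,q_1$, that is Q = 0.049, 0.098 and 0.176 Å$^{-1}$. They are as far as possible from the Bragg peaks and below the upper limit of ref. 2. Each equals ±**K** modulo the reciprocal lattice, where **K** is the first point.

Since the sheet is thin, a smooth background can be measured just above and below it. We set $A_j=\sqrt{I-B}/f$ at the j-th point, and

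$$x=\frac{A_1}{A_2},\qquad y=\frac{A_3}{A_2},\qquad P_j(r)=J_0(q_jr),\qquad w_j=\frac{P_j}{P_2}.$$

For real radial functions g and h, define

$$[g,h]=\sum_{\mathbf n}\cos(\mathbf K\cdot\mathbf n)\langle\delta\mu_{\mathbf n}[g]\,\delta\mu_{\mathbf 0}[h]\rangle,\qquad\int g\,dm=\frac{[P_2,P_2g]}{[P_2,P_2]}\qquad\text{(Eq. 4)}.$$

The measure m has unit mass. It is the radial distribution of the carbon, weighted by its contribution to the second intensity. We say that the contrast is a *filling contrast* when m ≥ 0. We show below that this holds in two cases:

i) the channels share one radial profile, of any shape, and their loads are arbitrarily correlated;

ii) at most 90% of the channels are filled, at random, with any mixture of single-wall tubes 3 to 5 Å in diameter, which may change type along a channel.

**Result 3 (error bounds).** *Assume a filling contrast, and let $\bar r^{\,2}=\int r^2dm$.*

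*(a) $\bar r\le R_+$, where $R_+$ is the solution of $w_1(R_+)=x$ below the first zero of $P_2$. If b ≤ 2.5 Å, then also*

$$\bar r^{\,2}\ge\frac{1-y}{2.3\,q_1^2}\qquad\text{(Eq. 5)}.$$

*(b) For each 0 < R < a/4 there are explicit α, β > 0 such that $\chi=\alpha w_1+\beta w_3-1$ decreases strictly to zero on [0,R] and increases strictly on [R,a/4]. Moreover,*

$$0\le\int\chi\,dm\le\Delta=\alpha x+\beta y-1\qquad\text{(Eq. 6)}.$$

*In particular, if x and y have the values of a thin tube of radius R ≤ 2.17 Å, then m is concentrated at r = R.*

## 3. Analysis and discussion

**Background and correlations.** By Eq. 1, the series for D converges locally uniformly for complex **q** with |Im **q**| < 1/L. Hence D is analytic, and it is bounded on the real plane.

Suppose that $\kappa f^2D+B=f^2D'+B'$ on an open patch, with D′ also bounded and analytic. The equality extends to the whole plane. Since f tends to zero, so does the polynomial B−B′, which must therefore vanish. It follows that κD = D′ everywhere.

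Now D is the Fourier transform of the difference Patterson function $\sum_{\mathbf n}\Pi_{\mathbf n}(\mathbf r-\mathbf n)$, where $\Pi_{\mathbf n}$ has transform $\langle F_{\mathbf n}(\mathbf q)F_{\mathbf 0}(-\mathbf q)\rangle$. The term **n** is supported in the disc of radius 2b about **n**. These discs are disjoint because 4b < a. The patch therefore determines each $\kappa\Pi_{\mathbf n}$ separately.

We shall also need the convolution of two rings. From $r^2=R^2+R'^2+2RR'\cos\theta$ with θ uniform, its density is

$$(\rho_R*\rho_{R'})(r)=\frac{1}{\pi^2\sqrt{(T^2-r^2)(r^2-d^2)}},\qquad d<r<T\qquad\text{(Eq. 7)},$$

and zero elsewhere, where T = R+R′ and d = |R−R′|.

**Proof of Result 1.** Put $s^2=C/\kappa$. By the above, B = B′ and the Patterson function is $s^2\rho_R*\rho_R$. Its support is the full disc of radius 2R. This is connected, so it lies inside the central disc. Hence R ≤ b, $\Pi_{\mathbf n}=0$ for **n** ≠ 0, and

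$$\langle|F(\mathbf q)|^2\rangle=s^2J_0(qR)^2\qquad\text{(Eq. 8)}$$

for all real **q**. We drop the channel index from here on.

(a) Let $z_k$ be the positive zeros of $J_0$. Apply Eq. 8 at a countable dense set of points on the circles $q=z_k/R$. By continuity, with probability one F vanishes on all these circles.

F is entire, so $F\big((z_k/R)(\cos\theta,\sin\theta)\big)$ also vanishes for complex θ. These points cover the complex curves $\mathbf q\cdot\mathbf q=z_k^2/R^2$. The curves form the whole zero set of the entire function $J_0(R\sqrt{\mathbf q\cdot\mathbf q})$, whose gradient is non-zero on them. The quotient $F/J_0$ is therefore entire.

We now use two theorems on compactly supported distributions u, v and γ (ref. 14, section 16.3 and Theorem 4.3.3).

- Ehrenpreis's division theorem: suppose that, for some c, every real **q** lies within $c\log(2+q)$ of a real point where $|\hat u|\ge(c+q)^{-c}$. If $\hat v/\hat u$ is entire, then $v=u*\gamma$ for some compactly supported γ.
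- The theorem of supports: the convex hull of the support of $u*\gamma$ is the sum of the convex hulls of the two supports.

The first applies to $u=\rho_R$, because the extrema of $J_0(z)$ have bounded spacing and size of order $z^{-1/2}$. Thus $\delta\mu=\rho_R*\gamma$. By the second, the disc of radius R about any point of the support of γ lies in r ≤ b. This proves (a).

(b) With twofold symmetry, $F(\mathbf q)=\delta\mu[\cos\mathbf q\cdot\mathbf r]$. Fix a real unit vector **e**. Then F(t**e**) is real both for real t and for imaginary t. Analytic continuation of Eq. 8 gives $\langle F(t\mathbf e)^2\rangle=s^2J_0(tR)^2$ for all complex t. Put ξ = F(0), so that $\langle\xi^2\rangle=s^2$, and let

$$G(t)=\frac{\langle\xi F(t\mathbf e)\rangle}{J_0(tR)}.$$

G is entire and is a quotient of functions of exponential type. By Lindelöf's theorem it is itself of exponential type[15]. The Cauchy–Schwarz inequality gives $|G|\le s^2$ on the real and imaginary axes. The Phragmén–Lindelöf principle[15] extends this bound to each quadrant, so G is constant and equal to $G(0)=s^2$. For real t we obtain

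$$\big\langle\big(F(t\mathbf e)-\xi J_0(tR)\big)^2\big\rangle=(s^2-2s^2+s^2)J_0(tR)^2=0.$$

Taking a countable dense set of t and **e** gives $\delta\mu=\xi\rho_R$ with probability one. Finally, $\Pi_{\mathbf n}=0$ gives $\langle\xi_{\mathbf n}\xi_{\mathbf 0}\rangle=0$ for **n** ≠ 0.

(c) In an empty channel, δμ = −⟨μ⟩. So ⟨μ⟩ has the form found in (a) or (b), and so does μ = ⟨μ⟩+δμ. ∎

The translates allowed in (a) do occur. Two off-centre rings of radius R, with independent loads in every channel, give Eq. 3 exactly. A hypothesis such as (c) is also needed, since carbon common to all channels gives no diffuse scattering.

**Proof of Result 2.** The functions of Eq. 7 are linearly independent for distinct unordered pairs of positive radii. Indeed, suppose that a finite combination with non-zero coefficients vanishes, and take the largest T that occurs. Just below r = T, the relation reduces to $\sum c_k(r^2-d_k^2)^{-1/2}=0$ with distinct $d_k$. This identity continues analytically down to the largest $d_k$. There exactly one term diverges, which is a contradiction.

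The central Patterson term is

$$\kappa\Pi_{\mathbf 0}=\sum_{i,j}R_iR_jU_{ij}\,\rho_{R_i}*\rho_{R_j},\qquad U_{ij}=c\,(p_i\delta_{ij}-p_ip_j),$$

with c > 0 unknown. Since $U_{ii}>0$, linear independence determines all the radii and the symmetric matrix U. Its row sums are $h_i=cp_i(1-p)$, and their total is $H=cp(1-p)$. Therefore

$$\frac{p_i}{p}=\frac{h_i}{H},\qquad\frac{p}{1-p}=-\frac{U_{12}H}{h_1h_2}\qquad\text{(Eq. 9)}.\ \ ∎$$

**Proof of Result 3.** For r ≤ a/4 we have $q_2r\le2\pi/3<2.404$ and $q_3r\le\sqrt{13}\pi/3<3.831$. These values lie below the first positive zeros of $J_0$ and $J_1$, respectively. Hence $P_1$ and $P_2$ are positive, and all three $P_j'$ are negative for r > 0.

The form [g,h] is symmetric by translation invariance. It is positive semidefinite, because [g,g] is the spectral density of the field $\mu_{\mathbf n}[g]$ at **K**. The three points are equivalent to ±**K**, so $A_j^2=\kappa[P_j,P_j]$ with the *same* form for each j. The Cauchy–Schwarz inequality then gives

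$$\int w_1\,dm=\frac{[P_2,P_1]}{[P_2,P_2]}\le x,\qquad\int w_3\,dm=\frac{[P_2,P_3]}{[P_2,P_2]}\le y\qquad\text{(Eq. 10)}.$$

(a) The product formula for $J_0$ gives

$$w_1(r)=\prod_k\left(1+\frac{3q_1^2r^2}{z_k^2-4q_1^2r^2}\right).$$

Up to the first zero of $P_2$, each factor is a power series in $r^2$ with non-negative coefficients. So $w_1$ increases from 1 to infinity and is convex in $r^2$. Jensen's inequality and Eq. 10 give $w_1(\bar r)\le x$, which is the upper bound.

For the lower bound, put $\tau=q_1^2r^2/4$, so that τ ≤ 0.148 when r ≤ 2.5 Å. Then $P_2=\varphi(4\tau)$ and $P_3=\varphi(13\tau)$, where $\varphi(t)=\sum_k(-t)^k/k!^2$. These series alternate, and their terms decrease in modulus from k = 1 on. Truncating the three series below at k = 5, 4 and 3, respectively, gives

$$\varphi(13\tau)-\varphi(4\tau)+9.2\,\tau\varphi(4\tau)\ge\tau\,(0.2+1.45\tau-22.5\tau^2+32.7\tau^3-25.8\tau^4).$$

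On [0, 0.148] the bracket is at least $0.2+1.45\tau-22.5\tau^2+28\tau^3$. This cubic is concave on the interval, and its end values are 0.2 and about 0.012. It is therefore positive. Hence $w_3\ge1-2.3q_1^2r^2$, and Eq. 10 gives Eq. 5.

(b) For i < j, Bessel's equation gives

$$W_{ij}(r)\equiv r\,(P_i'P_j-P_iP_j')=(q_j^2-q_i^2)\int_0^rtP_iP_j\,dt.$$

Each $W_{ij}$ is positive on (0,a/4]. This follows from the integral when $P_j(r)>0$, and from the first expression when $P_j(r)\le0$. In particular, $P_3/P_1$ decreases strictly. The ratio $W_{23}/W_{12}$ is three times the average of $P_3/P_1$ over [0,r] with the positive weight $tP_1P_2$, so it also decreases strictly. Choose

$$\alpha=\frac{W_{23}(R)}{W_{13}(R)},\qquad\beta=\frac{W_{12}(R)}{W_{13}(R)}\qquad\text{(Eq. 11)}.$$

The identity $W_{23}P_1+W_{12}P_3=W_{13}P_2$ gives χ(R) = 0. Furthermore,

$$\chi'(r)=\frac{W_{12}}{rP_2^2}\left(\alpha-\beta\,\frac{W_{23}}{W_{12}}\right)$$

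has the sign of r−R. Thus χ has the stated shape, and Eq. 6 follows from Eq. 10.

For R ≤ 2.17 Å we have $P_3(R)>0$, so a thin tube gives $x=w_1(R)$ and $y=w_3(R)$. Any structure with these ratios has Δ = χ(R) = 0, and its m must be concentrated at R. ∎

**The filling contrast.** We now check cases i) and ii). Let $\mu_{\mathbf n}=\sigma_{\mathbf n}\nu_{\mathbf n}$. The loads $\sigma_{\mathbf n}$ are correlated, with spectral density S at **K**. The profiles $\nu_{\mathbf n}$ are identically distributed, and independent of one another and of the loads. This is the usual decoupling model of small-angle scattering[16]. With $X=\nu[P_2]$ and $\eta=S/\langle\sigma^2\rangle$, Eq. 4 gives

$$[P_2,h]=S\langle X\rangle\langle\nu[h]\rangle+\langle\sigma^2\rangle\,\mathrm{Cov}(X,\nu[h])=\langle\sigma^2\rangle\big\langle\big(X-(1-\eta)\langle X\rangle\big)\,\nu[h]\big\rangle.$$

Hence m ≥ 0 whenever $X\ge(1-\eta)\langle X\rangle$ for every profile that occurs.

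In case i), X is a positive constant, so the condition holds and m is proportional to $P_2\nu$.

In case ii), X is proportional to $RJ_0(q_2R)$, or to an average of this quantity along the channel. For 1.5 Å ≤ R ≤ 2.5 Å it stays between 1.19 and 1.32 Å, because its maximum falls near R = 2 Å. The condition therefore holds as soon as η ≥ 0.1, even with correlated occupancies. Random filling of a fraction p gives η = 1−p.

**Application to 4 Å tubes.** For R = 2 Å, the three values of $P_j^2$ are 0.8245, 0.4321 and 0.0107. Suppose that the true $A_j^2$, on a common scale, lie within ε of these values. Here ε is a fraction of the forward intensity of the fitted curve and includes the error on the background. Result 3(a) then gives Table 1. For example, agreement within 3% confines the root mean square diameter to 3.5–4.3 Å, with no assumption that the guests are thin, identical or uncorrelated.

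| ε | x at most | y at most | Diameter $2\bar r$ (Å) |
|---|---|---|---|
| 0.01 | 1.407 | 0.222 | 3.7 – 4.1 |
| 0.03 | 1.458 | 0.318 | 3.5 – 4.3 |
| 0.05 | 1.513 | 0.399 | 3.3 – 4.5 |
| 0.10 | 1.669 | 0.578 | 2.7 – 4.9 |

**Table 1.** Bounds for a filling contrast, rounded outwards. The lower bounds assume b ≤ 2.5 Å and read $2\bar r\ge4.297\sqrt{1-y}$ Å. The upper bounds hold for any b < a/4. They use $w_1$ = 1.408, 1.466, 1.532 and 1.694 at r = 2.05, 2.15, 2.25 and 2.45 Å.

Showing that the wall is thin takes more precision. For R = 2 Å, Eq. 11 gives α = 0.6777 and β = 0.4065, and χ(1 Å) = 0.0497. Suppose that the first two intensities match the tube values within 1% of themselves, and the third within 10%. Then Δ ≤ 0.013, and at most 27% of m lies within 1 Å of the axis.

This test detects admixtures that a fit with a free background would miss. Consider an independent population of axial chains that adds 3% to the forward intensity. Since $f^2$ falls by less than 30% up to Q = 0.2 Å$^{-1}$, its contribution is constant to within 0.5% of the forward intensity. Yet it gives Δ = 0.042.

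**Limits.** Finally, we show that the exponential decay in Eq. 1 cannot be weakened to decay faster than every power. Fix a window $q\le q_{\max}$ and an arbitrarily small disc about the channel axis.

For each **k**, only finitely many **q** in the window are equivalent to **k**, and their exponentials are linearly independent on the disc. Inverting their Gram matrix gives a bounded density $u_{\mathbf k}$ on the disc whose transform equals $J_0(qR)$ at these points. This can be done smoothly near each **k**, and a partition of unity gives a smooth periodic choice. After averaging $u_{\mathbf k}$ with the complex conjugate of $u_{-\mathbf k}$, we have $u_{\mathbf k}=\sum_{\mathbf n} t_{\mathbf n}e^{i\mathbf k\cdot\mathbf n}$, with real densities $t_{\mathbf n}$ that decay faster than every power of |**n**|.

Take independent random signs $\zeta_{\mathbf n}$ and put $\delta\mu_{\mathbf n}=\sum_{\mathbf n'}t_{\mathbf n-\mathbf n'}\zeta_{\mathbf n'}$. A uniform mean density on the disc makes $\mu_{\mathbf n}$ positive. This structure has $D=J_0(qR)^2$ throughout the window, although it contains no tube of radius R.

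Truncating the sum gives correlations of finite range and an arbitrarily good fit. Thus no diameter bound from inexact data is possible without a further hypothesis, such as the filling contrast.

Two other limits should be kept in mind. Eq. 9 is ill conditioned when the radii are nearly equal. Also, the plane l=0 records only the projected density, so it cannot establish the bonding within the cylinder wall.

## 4. Conclusion

We have shown that the nanotube profile of the equatorial diffuse sheet determines its cause. For exponentially decaying correlations, it forces the fluctuating density to consist of cylinders of one diameter. With twofold symmetry and some empty channels, the partial filling proposed in ref. 2 is the only solution. For mixtures, the sheet determines the diameters and the filling fraction without an absolute calibration.

For real data, three intensities below 0.2 Å$^{-1}$ give two-sided bounds on the diameter and a test of wall thickness. We have not reanalysed the data of ref. 2, in which the background was part of the fit. Applying Table 1 to a crystal requires a measured background and error bars at the three points.
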